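\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{times,amssymb,amsmath,cite}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\avg}{{\mathbb E}}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{Group testing from codes and designs: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonadaptive group testing scheme looks for $t$ defective items by pooling
the items into $M$ tests chosen in advance. Barg and Mazumdar showed that
false positives are rare if the columns of the test matrix come from a
nonbinary code, or from a binary constant weight code, of large dual
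distance.

We give a short proof of both theorems. If the columns have weight $w$,
$tw<M$, and $\ell$ is an even number below the dual distance, then for every
set of $t$ defectives the fraction of false positives is at most
$(\ell t/(2(M-tw)))^{\ell/2}$. This improves on their estimates, which
concern a random set of defectives. The proof consists of one application of
Markov's inequality and the observation that a random block of an
$\ell$-design contains an $\ell$-wise independent sequence of points.
\end{abstract}

\section{Introduction}

Consider $N$ items, of which at most $t$ are defective. A test is applied to
a pool of items and reports whether the pool contains a defective. A family
of $M$ pools fixed in advance is recorded in a binary $M\times N$ matrix, with
a row for each test and a column for each item. The simplest decoder clears
all the items that appear in negative tests and accuses the others. It never
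misses a defective, and the question is how often it accuses a good item.

Ruling out such false positives altogether costs
$\Omega(\min\{N,t^2\log N/\log t\})$ tests \cite{DR82}. The classical
construction with this guarantee, due to Kautz and Singleton \cite{KS64},
starts from a code of large minimum distance. Fewer tests are needed if
occasional errors are tolerated, which leads to {\em almost disjunct}
matrices \cite{Mal78,MRY04,Maz16}. For Reed--Solomon codes and random
defectives, Inan et al.\ \cite{IKWO19} showed that $O(t\log N)$ tests suffice
when $t=\Omega(\log^2N)$, and Tran and Scarlett \cite{TS26} recently improved
the constant. These two works depend on the algebraic structure of the code.

Barg and Mazumdar \cite{BM17} obtained estimates that require nothing of the
code except a large {\em dual distance}. They fix a good item and study the
sum of its distances to $t$ random defectives. The moments of one distance
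are computed from the Pless identities or from the Krein parameters of the
Johnson scheme, and then bounded by counting monomials. The sum is handled by
Hoeffding's comparison theorem and the inequalities of Minkowski,
Marcinkiewicz--Zygmund, and Rosenthal.

We argue in the opposite order, fixing the defectives and choosing the other
item at random. The positive tests then form a fixed set of at most $tw$
rows, where $w$ is the column weight, and we need the probability that a
random column lies inside this set. For a nonbinary code, this is the
probability that $w$ events with limited independence all occur, and it is
bounded by a second moment calculation. A constant weight code is reduced to
the same situation by listing points of a column with occasional repetitions.

\subsection{Contributions of this paper}
For both kinds of codes we prove that if $tw<M$ and $\ell\ge2$ is an even
number less than the dual distance, then every set of at most $t$ defectives
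makes at most a fraction
\begin{equation}\label{eq:main}
 \Big(\frac{\ell t}{2(M-tw)}\Big)^{\ell/2}
\end{equation}
of the good items false positives. All four estimates in Theorems 5 and 10 of
\cite{BM17} follow, with their original constants and in their whole range of
parameters. None of the tools listed above is needed. The one outside fact
that we use is Delsarte's interpretation of the dual distance as the strength
of an orthogonal array or a design, which \cite{BM17} also quotes for designs.

The two ingredients have predecessors. Lemma~\ref{lem:and} is a weak form of
a bound of Benjamini, Gurel-Gurevich, and Peled \cite[Sec.~4.8]{BGP12}, who
derive it from the classical moment problem. We prove it by the orthogonality
argument familiar from Rao's bound \cite{Rao47}. For strength two, estimates
of this type for arrays and designs are instances of the variance method; see
\cite{GS96} and the survey \cite{Sti25}. For designs of higher strength,
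related inequalities were obtained by Wilson \cite{Wil83} using orthogonal
polynomials. We avoid these polynomials by means of Lemma~\ref{lem:repeat},
which adapts a coupling of sampling with and without replacement
\cite{LP14,BPS18} whose idea goes back to Hoeffding \cite{Hoe63}. Our
contribution is to apply this coupling to the blocks of a design and to
deduce the theorems of \cite{BM17} in this way.

\subsection{Plan of the paper}
Section~\ref{sec:prelim} contains the definitions and the second moment
lemma. Nonbinary codes are treated in Section~\ref{sec:qary}
(Theorem~\ref{thm:qary}) and constant weight codes in Section~\ref{sec:cw}
(Theorem~\ref{thm:cw}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Group testing schemes}
We write $[N]=\{1,\dots,N\}$ and let $\supp(x)$ be the set of nonzero
positions of a vector $x$. Let $A$ be a binary $M\times N$ matrix with columns
$a_1,\dots,a_N$, and let $1\le t<N$. If $I\subset[N]$ is the set of
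defectives, then the set of positive tests is
$U_I=\bigcup_{k\in I}\supp(a_k)$, and the fraction of false positives is
\[
 P_A(I)=\frac{|\{j\in[N]\setminus I:\ \supp(a_j)\subseteq U_I\}|}{N-|I|}.
\]

\begin{definition}[{\cite{BM17}}]
The matrix $A$ is {\em $(t,\epsilon)$-disjunct} if the average of $P_A(I)$
over all $t$-subsets $I$ of $[N]$ is at most $\epsilon$.
\end{definition}

We will bound $P_A(I)$ for each $I$ separately, and hence also on average.

\subsection{Codes and the Kautz--Singleton construction}
A $q$-ary $(n,N)$ code is a set of $N$ words in $\cQ^n$, where $|\cQ|=q$. Its
{\em Kautz--Singleton matrix} has rows indexed by $[n]\times\cQ$, and each
codeword $c$ contributes the column with support $\{(i,c_i):i\in[n]\}$. Thus
$M=qn$ and $w=n$. A constant weight code is a subset of $J_M^w$, the set of
binary vectors of length $M$ and weight $w\le M/2$. Its codewords are used as
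columns without any change. The codes are not assumed to be linear.

\subsection{Dual distance of codes}
Let $\cX=\cQ^n$ with the Hamming distance $\partial$, or let $\cX=J_M^w$ with
$\partial$ equal to half the Hamming distance. Let $Q_j$ be the Krawtchouk
polynomial of degree $j$ in the first case and the Hahn polynomial in the
second. The {\em dual distance} $d'$ of a code $\cC\subseteq\cX$ is the least
$j\ge1$ for which
\begin{equation}\label{eq:dual}
 \sum_{x,y\in\cC}Q_j(\partial(x,y))>0 .
\end{equation}
If there is no such $j$, then $d'=n+1$ or $d'=w+1$, respectively.

\begin{proposition}[{Delsarte \cite[Ch.~4]{Del73}}]\label{prop:del}
Let $1\le\ell<d'$, and let $x$ be a uniformly random codeword of $\cC$.

(a) If $\cC\subseteq\cQ^n$, then any $\ell$ coordinates of $x$ are
independent and uniform on $\cQ$.

(b) If $\cC\subseteq J_M^w$, then $\Pr(T\subseteq\supp(x))$ is the same for
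all $\ell$-subsets $T$ of $[M]$, i.e., $\cC$ is an $\ell$-design.
\end{proposition}

This is a restatement of the definition. Let $V_j$ be spanned by the real
functions on $\cX$ that depend on at most $j$ coordinates. The matrix with
entries $Q_j(\partial(x,y))/|\cX|$ is the orthogonal projector $\Pi_j$ onto
$V_j\cap V_{j-1}^\perp$, so the sum in \eqref{eq:dual} equals
$|\cX|\,\|\Pi_j1_{\cC}\|^2$. Thus $\ell<d'$ means that $1_{\cC}$ is orthogonal
to all functions of mean zero in $V_\ell$, that is, any $\ell$ coordinates
are distributed over $\cC$ exactly as they are over $\cX$.

\subsection{Random variables with limited independence}

\begin{lemma}\label{lem:and}
Let $\ell$ be even, $2\le\ell\le n$, and $0<p<1$. Suppose that
$X_1,\dots,X_n$ are $\{0,1\}$-valued random variables with mean $p$, any
$\ell$ of which are independent. Then
\[
 \Pr(X_1=\dots=X_n=1)\le\Big(\frac{\ell p}{2n(1-p)}\Big)^{\ell/2}.
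\]
\end{lemma}

\begin{IEEEproof}
Put $r=\ell/2$ and $Z_i=(X_i-p)/(1-p)$, so that $\avg Z_i=0$ and
$\avg Z_i^2=p/(1-p)$. Let
\[
 F=\sum_{S\subseteq[n],\,|S|=r}\ \prod_{i\in S}Z_i .
\]
Each term in the expansion of $F^2$ involves at most $\ell$ of the $Z_i$,
and these are independent. A cross term contains some $Z_i$ to the first
power and so has mean zero. Hence $\avg F^2=\binom nr(p/(1-p))^r$. If every
$X_i$ is $1$, then every $Z_i$ is $1$ and $F=\binom nr$. By Markov's
inequality the probability of this event is at most
$\avg F^2/\binom nr^2=(p/(1-p))^r/\binom nr$. Finally,
$\binom nr\ge(n/r)^r$.
\end{IEEEproof}

\section{Almost disjunct matrices from codes}

We first note that the random item may be chosen among all $N$ items,
defective or not.

\begin{proposition}\label{prop:fix}
Let $U$ be a set of rows that contains $U_I$, and let $x$ be a uniformly
random column of $A$. Then $P_A(I)\le\Pr(\supp(x)\subseteq U)$.
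\end{proposition}

\begin{IEEEproof}
Suppose that $K$ columns are supported in $U$. The columns indexed by $I$ are
among them, so $P_A(I)\le(K-|I|)/(N-|I|)\le K/N$.
\end{IEEEproof}

\vspace*{.05in}
The estimates of \cite{BM17} contain the factor
$B(\ell,t)=\min\{(18\ell t)^{\ell/2},t^\ell\}$. All that we need to know
about it is that $B(\ell,t)\ge t^{\ell/2}$.

\subsection{Almost disjunct matrices from nonbinary codes}\label{sec:qary}

\begin{theorem}\label{thm:qary}
Let $A$ be the Kautz--Singleton matrix of a $q$-ary $(n,N)$ code with dual
distance $d'$. Let $t<q$, and let $\ell$ be even, $2\le\ell<d'$. Then every
set $I$ of at most $t$ items satisfies
\begin{equation}\label{eq:q}
 P_A(I)\le\Big(\frac{\ell t}{2n(q-t)}\Big)^{\ell/2}.
\end{equation}
In particular, $A$ is $(t,\epsilon)$-disjunct with
\begin{equation}\label{eq:qBM}
 \epsilon\le B(\ell,t)\Big(\frac{e\ell(q-1)}{2n(q-t)^2}\Big)^{\ell/2}
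 \sum_{i=0}^{\ell/2}\Big(\frac{(q-1)\ell}{2ne}\Big)^i .
\end{equation}
\end{theorem}

The second assertion is Theorem 5 of \cite{BM17}. That theorem also admits
$t=q$, but then the right-hand side of \eqref{eq:qBM} is infinite.

\vspace*{.05in}
\begin{IEEEproof}
For each $i\in[n]$ choose a set $U_i\subset\cQ$ of exactly $t$ symbols that
contains the $i$th symbols of all the defective codewords. Then
$U=\{(i,a):a\in U_i\}$ contains $U_I$, and the column of a codeword $c$ is
supported in $U$ if and only if $c_i\in U_i$ for all $i$. For a uniformly
random $c$, Proposition~\ref{prop:del}(a) shows that these $n$ events have
probability $p=t/q$ and that any $\ell$ of them are independent. Now
\eqref{eq:q} follows from Proposition~\ref{prop:fix} and Lemma~\ref{lem:and}.

In \eqref{eq:qBM} we have $B(\ell,t)\ge t^{\ell/2}$ and $q-1\ge q-t$, and the
sum is at least $1$. So its right-hand side exceeds that of \eqref{eq:q}.
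\end{IEEEproof}

\subsection{Almost disjunct matrices from constant weight codes}\label{sec:cw}

The $w$ points of a block are distinct, so they cannot be independent. This
is the only obstacle, and it disappears if we repeat points exactly as often
as an independent sequence would.

\begin{lemma}\label{lem:repeat}
Let $x$ be a uniformly random codeword of a code $\cC\subseteq J_M^w$ with
dual distance $d'>\ell$. There are random points $Y_1,\dots,Y_w$, all lying
in $\supp(x)$, such that any $\ell$ of them are independent and uniform
on $[M]$.
\end{lemma}

\begin{IEEEproof}
List the points of $\supp(x)$ in a uniformly random order as $b_1,\dots,b_w$.
By Proposition~\ref{prop:del}(b), any $\ell$ of the $b_j$, and hence any
smaller number of them, form a uniformly random sequence of distinct points
of $[M]$. Independently of this list, draw independent uniform points
$G_1,\dots,G_w\in[M]$, and copy their repetitions by setting
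\[
 Y_i=b_{\tau(i)},\qquad \tau(i)=\min\{j:G_j=G_i\}.
\]
For instance, $G=(5,2,5,7)$ gives $Y=(b_1,b_2,b_1,b_4)$.

Call the {\em pattern} of a sequence the record of which of its entries are
equal, and fix a set $S$ of $\ell$ indices. The sequences $(Y_i)_{i\in S}$
and $(G_i)_{i\in S}$ always have the same pattern. Given $G$, the first one
is built from at most $\ell$ specified $b_j$, so it is uniform among the
sequences with that pattern. The second one is uniform on $[M]^\ell$, so it
too is uniform given its pattern. The two sequences therefore have the same
distribution.
\end{IEEEproof}

\vspace*{.05in}
We can now prove the main result. Parts (a)--(c) are Theorem 10 of
\cite{BM17}, except that part (b) is stated there under the further
assumption $M\ge w+2ew^2/\ell$. The logarithm may be natural or binary.

\begin{theorem}\label{thm:cw}
Let the columns of $A$ be the words of a constant weight code of length $M$,
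weight $w<M/2$, and dual distance $d'$. Let $t<M/w$, and let $\ell$ be even,
$2\le\ell<d'$. Then every set $I$ of at most $t$ items satisfies
\begin{equation}\label{eq:cw}
 P_A(I)\le\Big(\frac{\ell t}{2(M-tw)}\Big)^{\ell/2}.
\end{equation}
Moreover, $A$ is $(t,\epsilon)$-disjunct with an $\epsilon$ that obeys the
following bounds.

(a) In all cases,
\[
 \epsilon\le B(\ell,t)\Big(\frac{e\ell(M-w)}{2(M-tw)^2}\Big)^{\ell/2}
 \sum_{i=0}^{\ell/2}\Big(\frac{(M-w)\ell}{2ew^2}\Big)^i .
\]

(b) If $M\ge4w^2t/\ell^2$, then
\[
 \epsilon\le tD^\ell,\qquad\text{where }
 D=\frac{2\ell^2(M-w)}{(\log\ell)\,w(M-tw)} .
\]

(c) If $\ell=2$, then
\[
 \epsilon<\frac t{M-1}\,\frac{(M-w)^2}{(M-tw)^2}.
\]
\end{theorem}

\begin{IEEEproof}
Choose a set $U\supseteq U_I$ of exactly $tw$ rows, and take $x$ and
$Y_1,\dots,Y_w$ as in Lemma~\ref{lem:repeat}. If $\supp(x)\subseteq U$, then
all $w$ events $Y_i\in U$ occur. These events have probability $p=tw/M$, and
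any $\ell$ of them are independent. Proposition~\ref{prop:fix} and
Lemma~\ref{lem:and} with $n=w$ give \eqref{eq:cw}.

It remains to compare \eqref{eq:cw} with the three stated expressions.

(a) As before, $B(\ell,t)\ge t^{\ell/2}$, $M-w\ge M-tw$, and the sum is at
least $1$.

(b) Since $M<2(M-w)$, the assumption gives $t\le\ell^2(M-w)/(2w^2)$. Using
$M-w\ge M-tw$ and $\log\ell\le4\sqrt\ell$, we find
\[
 \frac{\ell t}{2(M-tw)}\le\frac{\ell^3(M-w)^2}{4w^2(M-tw)^2}
 =\frac{(\log\ell)^2}{16\ell}\,D^2\le D^2 .
\]
So the right-hand side of \eqref{eq:cw} is at most $D^\ell$.

(c) If $t=1$, then $P_A(I)=0$, because distinct supports of equal size do not
contain one another. If $t\ge2$, then \eqref{eq:cw} reads
$P_A(I)\le t/(M-tw)$, and the claim follows from
$(M-1)(M-tw)\le M(M-2w)<(M-w)^2$.
\end{IEEEproof}

\vspace*{.05in}
Since $M=qn$ and $w=n$ for a Kautz--Singleton matrix, both \eqref{eq:q} and
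\eqref{eq:cw} are the bound \eqref{eq:main}. It gives a simple sufficient
condition on the number of tests.

\begin{corollary}
In the setting of Theorem~\ref{thm:qary} or Theorem~\ref{thm:cw}, if
$M\ge t(w+4\ell)$, then $A$ is $(t,e^{-\ell})$-disjunct.
\end{corollary}

\begin{IEEEproof}
The quantity \eqref{eq:main} is then at most $8^{-\ell/2}$, and $8>e^2$.
\end{IEEEproof}

\section{Outlook}

Lemma~\ref{lem:repeat} shows that the fraction of blocks of an $\ell$-design
lying inside a set $U$ is at most the largest possible probability that $w$
bits of mean $|U|/M$, any $\ell$ of them independent, are all equal to $1$.
The finer estimates of that probability in \cite{BGP12,PYY11} therefore apply
to designs as well, and may be used in place of Lemma~\ref{lem:and}.

Our argument retains nothing about the defectives except an upper bound on
the number of positive tests. This is why it is short and why it holds for
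every defective set, but it also means that the randomness of that set goes
unused. The Reed--Solomon results of \cite{IKWO19,TS26} do exploit this
randomness, and they do not follow from \eqref{eq:main}. It would be of
interest to know which other codes and designs admit guarantees of that
strength.

\end{document}
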